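\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{iproposition}[itheorem]{Proposition}
\newtheorem{iquestion}[itheorem]{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}

\title[Residues and multiple roots]{Residues and multiple roots of the Bernstein-Sato polynomial in arbitrary dimension}
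\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the roots of the Bernstein-Sato polynomial produced by a non-exact residue on a stratum of codimension $m$ of a log resolution, for arbitrary hypersurface singularities. Such a residue always gives total multiplicity $m$, spread over an explicit range of integer translates of one root. The root itself has multiplicity at least $m$ when the residue comes from the volume form and the stratum has dimension at most two, with a single exception that does occur. We also show that a non-integral candidate exponent with non-exact residue is the minimal exponent as soon as it exceeds half the dimension of its stratum. This extends the theorem of Nicaise and Xu on strata of dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a non-constant regular function on a smooth complex algebraic variety $X$ of dimension $n$. Let $D$ be its divisor and let $x\in D$. We do not assume that $f$ is reduced or has isolated singularities. Fix a projective log resolution $\pi:Y\to X$ that is an isomorphism over $X\setminus D$, and write
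\[
\pi^*D=\sum_{i\in T}N_iE_i,\qquad K_\pi=\sum_{i\in T}(k_i-1)E_i .
\]
After shrinking $X$ around $x$, we may assume that $X$ is affine, that it has a nowhere vanishing top form $\dd x$, and that the equation
\[
P(s)f^{s+1}=b_{f,x}(s)f^s
\]
for the local Bernstein-Sato polynomial holds on $X$. We write $\mult(\sigma)$ for the order of vanishing of $b_{f,x}(s)$ at $\sigma$. The minimal exponent $\widetilde\alpha_x(f)$ is the opposite of the largest root of $b_{f,x}(s)/(s+1)$.

For a non-zero form $\omega=g\,\dd x$ put $\sigma_i(\omega)=-(k_i+v_i(g))/N_i$, where $v_i$ is the valuation of $E_i$. A \emph{stratum} is a connected component $Z$ of $\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j$, for some non-empty $I\subseteq T$. Throughout,
\[
m=|I|,\qquad d=\dim Z=n-m,\qquad x\in\pi(\overline Z),
\]
and we assume that
\begin{equation}\label{equal}
\sigma_i(\omega)=-\alpha\quad\text{for all } i\in I .
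\end{equation}
The multivalued form $\pi^*(f^{-\alpha}\omega)$ then has logarithmic poles along the $E_i$, $i\in I$. Its iterated residue $R_Z(\omega)$ is a top form on $Z$ with values in a rank one local system $L_\alpha$. If $\pi(Z)=\{x\}$, we call the residue \emph{non-trivial} when its class in $H^d(Z,L_\alpha)$ is not zero. The definition for other strata is given in Section~\ref{residues}.

Non-trivial residues have been used to produce roots of $b_{f,x}(s)$ since the work of Loeser \cite{Loe88,Loe90}. The second part of the Strong Monodromy Conjecture asks for their multiplicities as well. For plane curves, Blanco \cite{Bla} obtains double roots by extending a local path through a point stratum to a relative vanishing cycle. He carries out the local construction in every dimension, and leaves its globalization open for $n>2$ \cite[\S7.5]{Bla}. The purpose of this work is to determine how much multiplicity a residue gives in higher dimension.

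\subsection{Main results}

Let $\Gamma$ be the connected component containing $Z$ of the union of those $E_j$ with $\alpha N_j\in\Z$, and set
\[
c=\min\{k_j/N_j \mid E_j\subseteq\Gamma\}.
\]
Notice that $0<c\le\alpha$.

\begin{itheorem}\label{A}
Assume that $R_Z(\omega)$ is non-trivial. Then
\[
\sum_{k\in\Z,\ 0\le k\le\alpha-c}\mult(-\alpha+k)\ \ge\ m .
\]
In particular, $\mult(-\alpha)\ge m$ if $\alpha<c+1$. Moreover, $-\alpha$ is itself a root whenever $v_i(g)<N_i$ for some $i\in I$.
\end{itheorem}

The proof shows that the class of $\omega$ in the nearby cycles is not killed by the $(m-1)$-th power of the nilpotent part of the monodromy. This is the algebraic counterpart of the term $(\ln t)^{m-1}$ that the construction in \cite{Bla} is designed to produce.

For the volume form, the Hodge filtration gives much more. The next result derives a property of all the divisors over $x$ from a condition on one stratum.

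\begin{itheorem}\label{B}
Let $\omega=\dd x$. Assume that $\pi(Z)=\{x\}$ and that $R_Z(\dd x)$ is non-trivial.
\begin{enumerate}[label=\roman*)]
\item If $\alpha\notin\Z$, then $\alpha\le(d+1)/2$. If in addition $\alpha>d/2$, then $\alpha=\widetilde\alpha_x(f)$ and $\mult(-\alpha)\ge m$.
\item If $\alpha\in\Z$, then $\alpha\le d/2+1$. If $\alpha=d/2+1\ge2$, then $\alpha=\widetilde\alpha_x(f)$ and $\mult(-\alpha)\ge m-1$.
\end{enumerate}
\end{itheorem}

For $d=0$ the residue of $\dd x$ is always non-trivial, and $\alpha$ is the log canonical threshold by a theorem of Nicaise and Xu \cite{NX}. Their proof uses the Minimal Model Program, which is not needed here; see also Proposition~\ref{jumping}.

\begin{icorollary}\label{C}
Under the hypotheses of Theorem~\ref{B}, if $d\le2$ then $\mult(-\alpha)\ge m$, unless $d=\alpha=2$.
\end{icorollary}

The translates in Theorem~\ref{A} and the exception in Corollary~\ref{C} cannot be removed.

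\begin{iproposition}\label{D}
For every $m\ge2$, the generic $m\times m$ determinant has a log resolution with a stratum of codimension $m$ over the origin such that $R_Z(\dd x)$ is non-trivial and $-\alpha$ is a simple root. For this stratum, equality holds in Theorem~\ref{A}. When $m=2$ one has $d=\alpha=2$.
\end{iproposition}

Consequently, a non-exact residue of the volume form on a stratum of codimension $m$ over $x$ gives a root of multiplicity at least $m$ when $n\le3$, and this fails for $n=4$.

These results fall short of the Strong Monodromy Conjecture in general. In particular, we do not prove that a pole of the zeta function forces a residue to be non-trivial. Esterov \cite{Est} has recently done this for strata of dimension at most one. Other recent sources of roots are \cite{DY,Wu} for hyperplane arrangements and \cite{BSZ} for divisors on the log canonical model.

The use of weights to detect logarithmic terms goes back, for isolated singularities, to Varchenko \cite{Var}. The link between the weight filtration and the action of $s$ is due to Gabber, Beilinson--Bernstein \cite{BB} and Saito \cite{Sai88,Sai90}. Its consequences for multiplicities are developed by Davis, L\H{o}rincz and Yang \cite{DLY,LY}, and without the bound $k\le\alpha-c$ the inequality in Theorem~\ref{A} is close to their comparison of weights and multiplicities. What is added here is the localization to $\Gamma$, the use of strictness and Hodge symmetry for the residue morphism, and the sharpness statement.

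\section{Residues along strata}\label{residues}

\subsection{Hodge modules}

We work with right $\cD$-modules. For $\beta\in\Q$, the module
\[
M_\beta=\omega_X(*D)f^{-\beta}
\]
depends only on $\beta$ modulo $\Z$. Let $e$ be the denominator of $\alpha$. From now on, $\beta$ denotes a rational number with denominator exactly $e$.

The direct sum of these $M_\beta$, over the classes modulo $\Z$, underlies a mixed Hodge module. It is the direct image from $X\setminus D$ of the pure Hodge module of weight $n$ given by the primitive characters of the cover $t^e=f$. All constructions below commute with the deck group, so we apply Saito's theory to the summands. Complex conjugation exchanges the summands indexed by $\beta$ and $-\beta$.

We use three general facts from \cite{Sai88,Sai90}. Morphisms of mixed Hodge modules are strict for the filtrations $F$ and $W$. The functor $\cH^0$ of a direct image preserves lower bounds on weights. For a projective morphism, the sheaf direct image of the lowest Hodge piece injects into $\cH^0$ of the direct image.

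We also need the following results of Musta\c{t}\u{a} and Popa \cite{MP19,MP20}. Let $0<\beta\le1$, let $k\ge0$ be an integer, and let $0<\eta\ll1$. Then
\begin{equation}\label{hodge}
F_{-n}M_\beta=\cJ((\beta-\eta)D)\,\omega_Xf^{-\beta},\qquad
F_{k-n}M_\beta\subseteq\omega_X(kD_{\rm red})f^{-\beta},
\end{equation}
where $\cJ$ denotes the multiplier ideal. If $D$ is reduced, the inclusion is an equality at $x$ if and only if $\beta+k\le\widetilde\alpha_x(f)$. It follows that, for any $D$,
\begin{equation}\label{minexp}
f^{-\beta-k}\dd x\in(F_{k-n}M_\beta)_x\quad\Longrightarrow\quad\beta+k\le\widetilde\alpha_x(f).
\end{equation}
Indeed, for $k=0$ the hypothesis gives $\beta\le\lct_x(f)=\min\{1,\widetilde\alpha_x(f)\}$. For $k\ge1$, the hypothesis and \eqref{hodge} force $D$ to be reduced at $x$.

\subsection{The residue morphism}

Let $V\subseteq Y$ be obtained by removing the divisors $E_j$, $j\notin I$, and the components of $\bigcap_{i\in I}E_i$ other than $\overline Z$. The inclusion $\iota:Z\to V$ is closed.

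By \eqref{equal}, $e$ divides $N_i$ for $i\in I$. Hence the rank one connection generated by $f^{-\beta}$ extends to a flat connection on $V$. Let $L_\beta$ be its restriction to $Z$. Put $E=\sum_i E_i$, and divide $\omega_V(*E)f^{-\beta}$ by the sum, over $i\in I$, of the submodules of forms with no pole along $E_i$. This gives the projection onto the top weight piece,
\begin{equation}\label{top}
\omega_V(*E)f^{-\beta}\longrightarrow\iota_+(\omega_Z\otimes L_\beta)(-m),
\end{equation}
whose target is pure of weight $n+m$. Taking direct images to $X$, we obtain a morphism of Hodge modules
\[
\rho:M_\beta\longrightarrow\cR_\beta=\cH^0(\pi|_Z)_+(\omega_Z\otimes L_\beta)(-m).
\]

\begin{lemma}\label{rho}
Let $h$ be a regular function on $X$.
\begin{enumerate}[label=\roman*)]
\item The module $\cR_\beta$ has weights at least $n+m$.
\item If $k_i+v_i(h)>\beta N_i$ for some $i\in I$, then $\rho(f^{-\beta}h\,\dd x)=0$.
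\item If $k_i+v_i(h)\ge\beta N_i$ for all $i\in I$, then $\rho(f^{-\beta}h\,\dd x)$ is the class of the iterated residue of $\pi^*(f^{-\beta}h\,\dd x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the weight bound for direct images. The order of $\pi^*(f^{-\beta}h\,\dd x)$ along $E_i$ is the integer $k_i+v_i(h)-\beta N_i-1$. In ii) the form has no pole along $E_i$, so \eqref{top} kills it. In iii) the form is logarithmic, and on logarithmic forms \eqref{top} is the Poincar\'e residue.
\end{proof}

We say that $R_Z(\omega)$ is \emph{non-trivial} if the germ of $\rho(f^{-\alpha}\omega)$ at $x$ is not zero. If $\pi(Z)=\{x\}$, then
\begin{equation}\label{point}
\cR_\beta=(i_x)_+H^d(Z,L_\beta)(-m),
\end{equation}
where $i_x$ is the inclusion of the point. In this case we recover the definition in the introduction.

\section{Nearby cycles and weights}

Let $A=\C[s]_{(s+\alpha)}$ and $\varepsilon=s+\alpha$. Consider
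\[
\cM_X=(\omega_X(*D)\otimes A)f^s,\qquad \Psi_X=\cM_X/\cM_X^!,
\]
where $\cM_X^!$ is the $\cD_X\otimes A$-submodule generated by $f^{s+K}\dd x$, for $K\gg0$. Define $\cM_Y$, $\cM_Y^!$ and $\Psi_Y$ in the same way, using pullbacks by $\pi$.

This is Beilinson's description of the nearby cycles for the eigenvalue attached to $\alpha$; see \cite{Bei,BB}. Nearby cycles commute with proper direct images, so $\pi_+\Psi_Y=\Psi_X$, compatibly with $\pi_+\cM_Y=\cM_X$. By \cite{Sai88,Sai90}, $\Psi_X$ has a mixed Hodge module structure with two properties. Its weight filtration is the monodromy filtration of $\varepsilon$ centered at $n+1$, and the surjection
\[
M_\alpha=\cM_X/\varepsilon\cM_X\longrightarrow\Psi_X/\varepsilon\Psi_X
\]
is a morphism of mixed Hodge modules.

By Lemma~\ref{rho}, $\rho(f^{-\alpha+K}\dd x)=0$ for $K\gg0$. Hence $\rho$ factors through this surjection and induces a morphism $\overline\rho:\Psi_X\to\cR_\alpha$.

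\begin{lemma}\label{weights}
The morphism $\overline\rho$ vanishes on $\ker\varepsilon^{m-1}$.
\end{lemma}

\begin{proof}
For a monodromy filtration centered at $n+1$, one has $\ker\varepsilon^{m-1}\subseteq W_{n+m-1}\Psi_X$. On the other hand, $W_{n+m-1}\cR_\alpha=0$ by Lemma~\ref{rho}.
\end{proof}

\begin{lemma}\label{split}
There is a $\cD_X\otimes A$-linear decomposition $\Psi_X=\Psi'\oplus\Psi''$ such that $\overline\rho(\Psi'')=0$ and the component of $f^{s+K}\dd x$ in $\Psi'$ vanishes for every integer $K>\alpha-c$.
\end{lemma}

\begin{proof}
Choose local analytic coordinates on $Y$ in which $f$ is a monomial and $E_j=\{y_j=0\}$. For integers $a_j$, consider
\[
u_a=\prod_jy_j^{N_js+a_j-1}\,\dd y .
\]
We have $(y_ju_a)\cdot\partial_{y_j}=-(N_js+a_j)u_a$. The factor $N_js+a_j$ is a unit of $A$ unless $a_j=\alpha N_j$. Since $u_a\in\cM_Y^!$ when all the $a_j$ are large, descending induction gives
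\begin{equation}\label{local}
u_a\in\cM_Y^!\quad\text{if}\quad a_j-\alpha N_j\notin\Z_{\le0}\ \text{ for all } j .
\end{equation}

In particular, $\Psi_Y$ is supported on the union of those $E_j$ with $\alpha N_j\in\Z$. Therefore $\Psi_Y=\Psi_Y'\oplus\Psi_Y''$, where the first summand is supported on $\Gamma$ and the support of the second is disjoint from $\Gamma$. Let $\Psi'$ and $\Psi''$ be their direct images. The morphism $\overline\rho$ is obtained by restricting to $V$ and mapping to a module supported on $Z\subseteq\Gamma$. Hence it kills $\Psi''$.

Finally, $\pi^*(f^{s+K}\dd x)$ is locally a unit times $u_a$, with $a_j=k_j+KN_j$. Take a point of $\Gamma$ and a divisor $E_j$ through it. If $\alpha N_j\notin\Z$, then $a_j-\alpha N_j\notin\Z$. Otherwise $E_j\subseteq\Gamma$, and
\[
a_j-\alpha N_j\ge(c+K-\alpha)N_j>0 .
\]
By \eqref{local}, the component of this form in $\Psi_Y'$ is zero.
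\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $K=\lfloor\alpha-c\rfloor+1$ and $B(s)=\prod_{k=0}^{K-1}b_{f,x}(s+k)$. Iterating the functional equation gives
\[
B(s)f^s\omega\in f^{s+K}\dd x\cdot\cD_X[s].
\]
Let $u'\in\Psi'$ be the component of $f^s\omega$. By Lemma~\ref{split}, $B(s)u'=0$. In the ring $A$, the polynomial $B(s)$ is a unit times $\varepsilon^\mu$, where $\mu$ is the sum of multiplicities in the statement. Thus $\varepsilon^\mu u'=0$.

Lemma~\ref{split} also gives $\overline\rho(u')=\rho(f^{-\alpha}\omega)\ne0$. By Lemma~\ref{weights}, $\varepsilon^{m-1}u'\ne0$. We conclude that $\mu\ge m$.

For the last claim, assume that $v_i(g)<N_i$ for some $i\in I$. Then
\[
k_i-(\alpha-1)N_i=N_i-v_i(g)>0,
\]
so $\rho(f^{1-\alpha}\dd x)=0$ by Lemma~\ref{rho}. Setting $s=-\alpha$ in the functional equation and applying the $\cD_X$-linear map $\rho$, we get $b_{f,x}(-\alpha)\rho(f^{-\alpha}\omega)=0$. Hence $b_{f,x}(-\alpha)=0$.
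\end{proof}

\section{Proof of Theorem B}

In this section $\omega=\dd x$ and $\pi(Z)=\{x\}$. In particular, $k_i=\alpha N_i$ for all $i\in I$.

By \eqref{point} and Kashiwara's equivalence, the image of $\rho$ is $(i_x)_+H_\beta(-m)$ for a subspace $H_\beta\subseteq H^d(Z,L_\beta)$. The sum of the $H_\beta$ is a mixed Hodge substructure, and its weights are at least $d$ because $Z$ is smooth.

\begin{lemma}\label{strict}
Let $0<\beta\le1$ and let $k\ge0$ be an integer. Every $\xi\in F^{d-k}H_\beta$ has the form $\rho(f^{-\beta-k}h\,\dd x)$, with $f^{-\beta-k}h\,\dd x\in F_{k-n}M_\beta$ and $h$ regular. If $\xi\ne0$, then $\beta+k\ge\alpha$.
\end{lemma}

\begin{proof}
Because of the twist in \eqref{point}, $\xi$ is a section of $F_{k-d-m}\cR_\beta=F_{k-n}\cR_\beta$. It lies in the image of $\rho$. Since $\rho$ is strict and $X$ is affine, it comes from a global section of $F_{k-n}M_\beta$. By \eqref{hodge}, this section has the stated form. If $\xi\ne0$, Lemma~\ref{rho} gives
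\[
(\beta+k)N_i\ge k_i+v_i(h)\ge\alpha N_i\qquad\text{for } i\in I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\beta,\beta'\in(0,1]$ be congruent to $\alpha$ and $-\alpha$ modulo $\Z$, respectively. Put $\delta=d+\beta+\beta'$. Thus $\delta=d+1$ if $\alpha\notin\Z$, and $\delta=d+2$ otherwise.

The class $\xi$ of $R_Z(\dd x)$ is a non-zero element of $H_\beta$. Let $k\in\{0,\dots,d\}$ be minimal with $\xi\in F^{d-k}H_\beta$. By Lemma~\ref{strict}, $\beta+k\ge\alpha$.

By minimality, $\mathrm{Gr}_F^{d-k}H_\beta\ne0$. Since the weights are at least $d$, there is $q\ge k$ with $h^{d-k,q}(H_\beta)\ne0$. Hodge symmetry gives $h^{q,d-k}(H_{\beta'})\ne0$, and therefore $F^kH_{\beta'}\ne0$. Applying Lemma~\ref{strict} to $\beta'$ and $d-k$, we obtain $\beta'+d-k\ge\alpha$. Together, the two inequalities read
\begin{equation}\label{sandwich}
\alpha\le\beta+k\le\delta-\alpha .
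\end{equation}
Hence $\alpha\le\delta/2$, which is the upper bound in both i) and ii).

Each of the additional hypotheses in i) and ii) implies $2\alpha>\delta-1$. Then \eqref{sandwich} gives $0\le\beta+k-\alpha<1$. This number is an integer, so $\beta+k=\alpha$. By Lemma~\ref{strict}, there is a regular function $h$ with
\[
f^{-\alpha}h\,\dd x\in F_{k-n}M_\beta,\qquad \rho(f^{-\alpha}h\,\dd x)=\xi .
\]
On the other hand, $\pi^*h$ equals the constant $h(x)$ on $Z$. By Lemma~\ref{rho}, $\rho(f^{-\alpha}h\,\dd x)=h(x)\xi$. Thus $h(x)=1$, so $h$ is a unit at $x$, and \eqref{minexp} yields $\alpha\le\widetilde\alpha_x(f)$.

By Theorem~\ref{A}, $-\alpha$ is a root of $b_{f,x}(s)$. As $\alpha\ne1$, it is a root of $b_{f,x}(s)/(s+1)$. Therefore $\alpha=\widetilde\alpha_x(f)$.

It follows that the only possible root larger than $-\alpha$ is $-1$, and in that case it is simple. If $\alpha\notin\Z$, the sum in Theorem~\ref{A} equals $\mult(-\alpha)$. If $\alpha\in\Z$, it is at most $\mult(-\alpha)+1$. The claims on multiplicities follow.
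\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
If $\alpha\le1$, then $\alpha<c+1$ and Theorem~\ref{A} applies. If $\alpha>1$ is not an integer, then $\alpha>d/2$ and Theorem~\ref{B} i) applies. If $\alpha>1$ is an integer, the bound $\alpha\le d/2+1$ forces $d=\alpha=2$.
\end{proof}

\section{Relation with known roots}

\subsection{Jumping numbers}

We return to an arbitrary form $\omega=g\,\dd x$ and an arbitrary stratum satisfying \eqref{equal}. Following \cite{Bla}, the residue numbers are
\[
\epsilon_j(\omega)=k_j+v_j(g)-\alpha N_j,\qquad j\notin I,\quad E_j\cap\overline Z\ne\emptyset .
\]
When none of them is negative, no cohomological hypothesis is needed.

\begin{proposition}\label{jumping}
Assume that $R_Z(\omega)$ is not the zero form, that all $\epsilon_j(\omega)\ge0$, and that $v_i(g)<N_i$ for some $i\in I$. Then $\alpha\le1$, $\alpha$ is a jumping number of $f$ at $x$, and $\mult(-\alpha)\ge m$. There is a form $\omega'$ with the same residue such that $\sigma_j(\omega')\le-\alpha$ for every $j\in T$. If $\omega=\dd x$, then $\alpha=\lct_x(f)$.
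\end{proposition}

\begin{proof}
The condition on the residue numbers says that $R_Z(\omega)$ lies in the lowest Hodge piece $F_{-n}$ of the direct image of $(\omega_Z\otimes L_\alpha)(-m)$ to $\overline Z$. The morphism $\overline Z\to X$ is projective, so the direct image of this piece injects into $F_{-n}\cR_\alpha$. Since $\overline Z$ is irreducible and $x\in\pi(\overline Z)$, the residue is non-trivial.

Let $\beta\in(0,1]$ be congruent to $\alpha$ modulo $\Z$. By strictness and \eqref{hodge}, there is $h\in\cJ((\beta-\eta)D)$ with
\[
\rho(f^{-\beta}h\,\dd x)=\rho(f^{-\alpha}\omega)\ne0 .
\]
If $\alpha\ge\beta+1$, then $k_i+v_i(h)-\beta N_i\ge N_i-v_i(g)>0$, contradicting Lemma~\ref{rho}. Hence $\alpha=\beta\le1$, and Theorem~\ref{A} gives $\mult(-\alpha)\ge m$.

Set $\omega'=h\,\dd x$. The condition $h\in\cJ((\alpha-\eta)D)$ means that $\sigma_j(\omega')\le-\alpha$ for all $j\in T$. The injectivity above gives $R_Z(\omega')=R_Z(\omega)$. In particular $\sigma_i(\omega')=-\alpha$ for $i\in I$, so $h\notin\cJ(\alpha D)_x$ and $\alpha$ is a jumping number.

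If $\omega=\dd x$, the equality of residues gives $h=1$ on $\pi(\overline Z)$. Thus $\cJ((\alpha-\eta)D)$ is trivial at $x$, and $\alpha=\lct_x(f)$.
\end{proof}

For $d=0$ there are no residue numbers. Hence, for $n=2$, a point stratum with non-zero residue gives a double root as in \cite[Thm.~B]{Bla}, without the use of admissible chains. For $d=0$ and $\omega=\dd x$ one recovers the result of \cite{NX} quoted in the introduction.

\subsection{Poles of the motivic zeta function}

By the formula of Denef and Loeser \cite{DL}, a pole of order $m$ at $-\alpha$ of the local motivic zeta function requires a stratum of codimension $m$ satisfying \eqref{equal} for $\dd x$. Suppose that one such stratum has non-trivial residue. Then the inequality $\mult(-\alpha)\ge m$ predicted by the Strong Monodromy Conjecture holds when $\alpha<c+1$, and in the cases covered by Theorem~\ref{B} i) and Corollary~\ref{C}.

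Replacing $f$ by $f^r$ divides $\alpha$ and $c$ by $r$ and does not change the residue. Hence, by Theorem~\ref{A}, $-\alpha/r$ is a root of $b_{f^r,x}(s)$ with multiplicity at least $m$ for every integer $r>\alpha-c$.

\section{Some families of examples}

The first example shows why we use the nearby cycle module and not the cohomology of the Milnor fiber.

\begin{example}
Let $f=(x_1\cdots x_n)^N$ and let $\pi$ be the identity. The origin is a stratum with $m=n$ and $\alpha=1/N$. In agreement with Proposition~\ref{jumping},
\[
b_{f,0}(s)=\prod_{k=1}^N(s+k/N)^n .
\]
Since $f$ is homogeneous, the monodromy on the cohomology of the Milnor fiber is semisimple and does not detect this multiplicity.
\end{example}

The second example proves Proposition~\ref{D}.

\begin{example}
Let $f$ be the determinant on $X=(\C^m)^m$, viewed as the space of $m$ column vectors, and let $x=0$. By the Cayley identity,
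\[
b_{f,0}(s)=(s+1)(s+2)\cdots(s+m).
\]
Blow up the origin in each factor. This produces divisors $E_1,\dots,E_m$ with $(N_i,k_i)=(1,m)$, whose intersection is $(\mathbb P^{m-1})^m$. Removing the strict transform of $D$ from it leaves
\[
Z=\mathrm{GL}_m/(\C^*)^m,
\]
the space of $m$ independent lines in $\C^m$. The total transform of $D$ has simple normal crossings along $Z$. We can therefore complete the blow-ups to a log resolution without modifying a neighborhood of $Z$. Then $Z$ is a stratum of codimension $m$ over the origin, and it satisfies \eqref{equal} with $\omega=\dd x$ and $\alpha=m$.

The form $f^{-m}\dd x$ is the invariant volume form of $\mathrm{GL}_m$. Hence its residue is a non-zero $\mathrm{GL}_m$-invariant volume form on $Z$. The submanifold $U(m)/U(1)^m\subset Z$ is compact, connected, orientable and totally real, of real dimension $d=m^2-m$. The residue restricts to a non-zero $U(m)$-invariant top form on it, so its integral is not zero. Thus $R_Z(\dd x)$ is non-trivial, although $-m$ is a simple root.

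Since $\alpha$ is an integer and the total transform is connected, $\Gamma$ is the whole total transform. Hence $c=\lct_0(f)=1$. The sum in Theorem~\ref{A} runs over the $m$ simple roots $-m,\dots,-1$, so it equals $m$. For $m=2$ we have $d=\alpha=2$, which also shows that the bound $m-1$ in Theorem~\ref{B} ii) is sharp.
\end{example}

In this example $-m$ is only a simple pole of the zeta function of the determinant, so there is no conflict with the Strong Monodromy Conjecture. This suggests the following question.

\begin{iquestion}
Let $\pi(Z)=\{x\}$, let $R_Z(\dd x)$ be non-trivial, and assume that no residue number vanishes. Suppose that the contribution of $\overline Z$ to the pole of order $m$ of the motivic zeta function at $-\alpha$ is not zero. Is it true that $\mult(-\alpha)\ge m$?
\end{iquestion}

\end{document}
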